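# Freeness and products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peyre proved that his empirical formula for the number of free rational points of bounded height is compatible with products of varieties. We give a short proof of this theorem, under weaker hypotheses. The free points of the product are first counted in boxes. An exact integral identity and dominated convergence then give the result, with no partial summation and no uniform control of error terms. The same argument gives the compatibility of equidistribution with products.

**Résumé.** Nous donnons, sous des hypothèses plus faibles, une preuve courte du théorème de Peyre sur le nombre et la répartition des points libres d'un produit de variétés.

**Zusammenfassung.** Wir geben unter schwächeren Voraussetzungen einen kurzen Beweis des Satzes von Peyre über Anzahl und Verteilung der freien Punkte auf einem Produkt von Varietäten.

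**Contents.** 1. Introduction. 2. Framework. 3. Slopes and freeness. 4. Empiricism. 5. Products of varieties. 6. Conclusion.

## 1. Introduction

Compatibility with products was one of the first tests of the programme of Batyrev and Manin on points of bounded height ([FMT], [BM]). Since heights multiply, it reduces to a statement about two counting functions. This was proved by J. Franke, Y. I. Manin and Y. Tschinkel [FMT, Proposition 2], and J. Wang gives a version that needs no error term [Wa, Lemma 3.1]. E. Peyre checked that the expected leading constant behaves accordingly [Pe1, Proposition 4.1].

The expected formula can hold only after accumulating points have been removed. In [Pe2], Peyre proposed to recognise these points by their *freeness*, a number in $[0,1]$ defined by the slopes of the tangent space. Among the points of height at most $B$, one keeps those of freeness at least $\varepsilon(B)$, where $\varepsilon$ tends slowly to $0$. The resulting prediction was confirmed by T. Browning and W. Sawin for hypersurfaces of low degree [BS], and by Browning, T. Horesh and F. Wilsch for Grassmannians [BHW]. Sawin showed that the proposal fails for $\operatorname{Hilb}^2(\mathbf P^n)$ [Sa].

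The main general theorem of [Pe2], Théorème 7.15, states that this formula passes from two varieties to their product. The product lemmas above do not apply directly, because the threshold moves with $B$ and because the freeness of a pair depends on the relative size of its two heights. Peyre's proof, the only one known to us, sums over one factor an estimate for the other. It cuts the hyperbolic region at $B^{1/2}$ and brackets the freeness condition by a chain of auxiliary conditions. It then proves uniform estimates, down to heights near $B^{\varepsilon(B)}$, by means of the thresholds $\varepsilon^2$ and $\sqrt\varepsilon$, and ends with a Stieltjes integration by parts.

Our aim is to show that these steps can be avoided. We count free pairs in boxes, where the two heights are bounded separately. Such a count is squeezed between products of counts on the factors. The integral of the box counts along the hyperbola is *exactly* a primitive of the counting function we want. Dominated convergence evaluates this integral, and monotonicity allows us to differentiate.

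Several ingredients come from earlier work. The preliminary facts of §5.1 are in [Pe1] and [Pe2], and we prove them again for completeness. The comparison of $\varepsilon(B)$ with $\varepsilon(B^{1/2})$ is also in [Pe2]. That two sufficiently free points of comparable logarithmic heights form a free pair is used in [Pe2] and [Sa]. Passing from boxes to a hyperbolic region is the principle of the hyperbola method of V. Blomer and J. Brüdern [BB], extended by M. Pieropan and D. Schindler [PS] and applied to multi-heights by N. Bongiorno [Bo]. That method assumes power-saving error terms, which are not available here. Our integral identity is a form of the usual formula for the convolution of two distribution functions, and the final differencing is the classical argument behind the monotone density theorem [BGT, §1.7].

Sections 2 to 4 recall the definitions. Section 5 contains the proof, whose substance lies in Lemmas 5.6 and 5.7, and ends with equidistribution.

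## 2. Framework

Let $K$ be a number field. For a place $w$ of $K$ above a place $v$ of $\mathbf Q$, put $|x|_w=|N_{K_w/\mathbf Q_v}(x)|_v$. All varieties are smooth, projective, geometrically integral and of positive dimension over $K$.

A *classical norm* on a finite-dimensional $K_w$-vector space is the norm attached to an $\mathcal O_w$-lattice if $w$ is finite, a Euclidean norm if $w$ is real, and the square of a Hermitian norm if $w$ is complex. An *adelic lattice* is a finite-dimensional $K$-vector space $E$ with a classical norm on each $E\otimes K_w$, those at the finite places coming from a single $\mathcal O_K$-lattice. Subspaces, direct sums, tensor products and exterior powers carry the usual induced structures. In particular, direct sums are orthogonal.

An *adelic metric* on a variety $V$ consists, for each $w$, of a continuous family of classical norms on the tangent spaces at the points of $V(K_w)$. For almost all $w$, these norms must come from a fixed integral model of the tangent bundle. Then $T_xV$ is an adelic lattice for every $x\in V(K)$.

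## 3. Slopes and freeness

### 3.1. The minimal slope of an adelic lattice

**Definition 3.1.** The *degree* of an adelic lattice $E$ with basis $e_1,\dots,e_r$ is
$$\widehat{\deg}\,E=-\sum_w\log\|e_1\wedge\dots\wedge e_r\|_w ,$$
and the zero space has degree $0$. The *minimal slope* of $E\ne0$ is
$$\mu_{\min}(E)=\inf_{F\subsetneq E}\frac{\widehat{\deg}\,E-\widehat{\deg}\,F}{\dim E-\dim F}.$$

This is the last slope of the Newton polygon of $E$, as in [Pe2, §4]. Taking $F=0$ gives $\mu_{\min}(E)\le\widehat{\deg}\,E/\dim E$.

### 3.2. The freeness of a rational point

**Definition 3.2.** Let $V$ be a variety of dimension $n$ with an adelic metric, and let $x\in V(K)$. The *logarithmic height* of $x$ is $h(x)=\widehat{\deg}\,T_xV$, and its *height* is $H(x)=e^{h(x)}$. Its *freeness* is $l(x)=n\mu_{\min}(T_xV)/h(x)$ if $\mu_{\min}(T_xV)>0$, and $l(x)=0$ otherwise.

Thus $l(x)\in[0,1]$, the inequality $l(x)>0$ implies $h(x)>0$, and in all cases
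$$l(x)h(x)=n\max\bigl(\mu_{\min}(T_xV),0\bigr).\tag{1}$$

## 4. Empiricism

### 4.1. Reminders on the constant

From now on, each variety $V$ carries an adelic metric and satisfies the following conditions:

1. the anticanonical bundle $\omega_V^{-1}$ is big;
2. $H^1(V,\mathcal O_V)=H^2(V,\mathcal O_V)=0$;
3. $\operatorname{Pic}(\overline V)$ is free of finite rank;
4. $V(K)$ is Zariski dense.

These are the conditions of [Pe2, 6.13], except that Peyre asks $V$ to be *vaste*, which is stronger than the first condition. We write $t\ge1$ for the rank of $\operatorname{Pic}(V)$.

At each place $w$, the metric defines a measure $\boldsymbol\omega_w$ on $V(K_w)$. In local coordinates, its density with respect to the standard Haar measure is $\|\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_n\|_w$. The Tamagawa measure on the compact space $V(\mathbf A_K)$ is
$$\boldsymbol\omega_V=\frac{\lim_{s\to1}(s-1)^tL_\Sigma(s,\operatorname{Pic}\overline V)}{|d_K|^{n/2}}\ \prod_{w\in\Sigma}\boldsymbol\omega_w\prod_{w\notin\Sigma}\frac{\boldsymbol\omega_w}{L_w(1,\operatorname{Pic}\overline V)}.$$
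Here $d_K$ is the discriminant of $K$, $\Sigma$ is a sufficiently large finite set of places, and $L_\Sigma=\prod_{w\notin\Sigma}L_w$ is the partial Artin $L$-function.

**Definition 4.1.** The *empirical constant* of $V$ is
$$C(V)=\alpha(V)\,\beta(V)\,\boldsymbol\omega_V\bigl(V(\mathbf A_K)^{\operatorname{Br}}\bigr)>0,$$
where $V(\mathbf A_K)^{\operatorname{Br}}$ is the Brauer–Manin set, $\beta(V)=\#H^1(K,\operatorname{Pic}\overline V)$, and
$$\alpha(V)=\frac1{(t-1)!}\int_{C_{\mathrm{eff}}(V)^\vee}e^{-\langle\omega_V^{-1},y\rangle}\,dy.$$
The integral is over the dual of the effective cone, and $dy$ gives covolume $1$ to $\operatorname{Pic}(V)^\vee$. We denote by $\boldsymbol\mu_V$ the restriction of $\boldsymbol\omega_V$ to the Brauer–Manin set, normalised to have mass $1$.

### 4.2. The formula and the distribution

**Definition 4.2.** Let $\mathcal D$ be the set of continuous nonincreasing functions $\varepsilon:[1,\infty)\to(0,1)$ such that, as $B\to\infty$, one has $\varepsilon(B)\to0$ and $\log(B)^\gamma\varepsilon(B)\to\infty$ for every $\gamma\in(0,1]$.

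For any positive function $\varepsilon$, put
$$V(K)^{\varepsilon}_{H\le B}=\{x\in V(K): H(x)\le B,\ l(x)\ge\varepsilon(B)\}.$$
We say that $V$ *satisfies* (F) *for* $\varepsilon$ if, as $B\to\infty$,
$$\#V(K)^{\varepsilon}_{H\le B}\sim C(V)\,B\log(B)^{t-1}.\tag{F}$$
We say that $V$ *satisfies* (E) *for* $\varepsilon$ if the uniform probability measure on $V(K)^{\varepsilon}_{H\le B}$ converges weakly to $\boldsymbol\mu_V$.

Both properties depend only on the values of $\varepsilon$ for large $B$.

## 5. Products of varieties

Let $V_1$ and $V_2$ be as in §4.1. Write $n_i$, $t_i$, $h_i$ and $l_i$ for the dimension, Picard rank, logarithmic height and freeness on $V_i$. We give $V=V_1\times V_2$ the direct sum metric and use the same letters, without index, for $V$.

### 5.1. Preliminaries

**Lemma 5.1.** *For nonzero adelic lattices $E_1$ and $E_2$, one has $\mu_{\min}(E_1\oplus E_2)=\min_i\mu_{\min}(E_i)$.*

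*Proof.* Put $E=E_1\oplus E_2$ and $m=\min_i\mu_{\min}(E_i)$. The degree is additive on direct sums, so the subspaces of the form $F_1\oplus E_2$ and $E_1\oplus F_2$ give $\mu_{\min}(E)\le m$.

Conversely, let $F\subset E$. Let $F_1$ be its projection to $E_1$, let $F_2=F\cap E_2$, and put $k_i=\dim F_i$. Lifts of a basis of $F_1$, followed by a basis of $F_2$, form a basis of $F$. The component of its exterior product in $\Lambda^{k_1}E_1\otimes\Lambda^{k_2}E_2$ is the tensor product of the exterior products of the two bases. Passing to this component does not increase the norm at any place. Hence $\widehat{\deg}\,F\le\widehat{\deg}\,F_1+\widehat{\deg}\,F_2$, and
$$\widehat{\deg}\,E-\widehat{\deg}\,F\ \ge\ \sum_i\bigl(\widehat{\deg}\,E_i-\widehat{\deg}\,F_i\bigr)\ \ge\ m(\dim E-\dim F).\qquad\square$$

**Corollary 5.2.** *For $x=(x_1,x_2)\in V(K)$, one has $h(x)=h_1(x_1)+h_2(x_2)$ and*
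$$\min_i\,l_i(x_i)h_i(x_i)\ \le\ l(x)h(x)\ \le\ n\min_i\,l_i(x_i)h_i(x_i).\tag{2}$$
*If $l(x)>0$, then $h_1(x_1)>0$ and $h_2(x_2)>0$.*

*Proof.* The first assertion is the additivity of the degree. By (1) and the lemma, $l(x)h(x)=\min_i\frac n{n_i}l_i(x_i)h_i(x_i)$, which gives the other two. $\square$

**Lemma 5.3** (cf. [Pe1, Proposition 4.1]). *The variety $V$ satisfies the conditions of §4.1. Moreover $t=t_1+t_2$, $\boldsymbol\mu_V=\boldsymbol\mu_{V_1}\otimes\boldsymbol\mu_{V_2}$, and*
$$C(V)=\frac{(t_1-1)!\,(t_2-1)!}{(t-1)!}\,C(V_1)\,C(V_2).$$

*Proof.* Since $H^1(V_i,\mathcal O_{V_i})=0$, the Galois module $\operatorname{Pic}\overline V$ is $\operatorname{Pic}\overline V_1\oplus\operatorname{Pic}\overline V_2$ (see [SZ, §1]). The varieties have rational points, so taking invariants gives the same decomposition over $K$. By the Künneth formula, $H^1(V,\mathcal O_V)=H^2(V,\mathcal O_V)=0$ and the effective cone of $V$ is the product of the effective cones. The anticanonical class of $V$ is the sum of those of the factors.

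The conditions of §4.1 follow, as does the multiplicativity of $(t-1)!\,\alpha$, of $\beta$ and of the local $L$-factors. Each $\boldsymbol\omega_w$ is a product measure by the choice of metric, so $\boldsymbol\omega_V=\boldsymbol\omega_{V_1}\otimes\boldsymbol\omega_{V_2}$. Finally, for any two smooth projective geometrically integral varieties over a number field, the Brauer–Manin set of the product is the product of the Brauer–Manin sets [SZ, Theorem C]. $\square$

### 5.2. The counting formula

**Theorem 5.4.** *Let $\varepsilon\in\mathcal D$ be such that $B\mapsto\log(B)\,\varepsilon(B)$ is nondecreasing. Suppose that $V_1$ and $V_2$ satisfy* (F) *for $\lambda\varepsilon$, for every $\lambda>0$. Then so does $V_1\times V_2$. In particular,*
$$\#(V_1\times V_2)(K)^{\varepsilon}_{H\le B}\sim C(V_1\times V_2)\,B\log(B)^{t_1+t_2-1}.$$

Peyre's formulation is recovered in Corollary 5.8. We count with weights, which changes nothing in the argument and will give equidistribution as well. For Theorem 5.4, all weights equal $1$.

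**Notation 5.5.** Let $\theta:[0,\infty)\to(0,\infty)$ be a function such that
$$\theta(T)\ \text{is nonincreasing and}\ T\theta(T)\ \text{is nondecreasing}.\tag{3}$$
Give each $y\in V_i(K)$ a weight $f_i(y)>0$, and give $(x_1,x_2)$ the weight $f_1(x_1)f_2(x_2)$. Write $|A|$ for the total weight of a set $A$, and put
$$N_i^\lambda(T)=\bigl|\{y\in V_i(K): h_i(y)\le T,\ l_i(y)\ge\lambda\theta(T)\}\bigr|.$$
In the next two lemmas we assume that there are constants $c_1,c_2>0$ such that, for $i=1,2$ and every fixed $\lambda>0$,
$$N_i^\lambda(T)\sim c_i\,e^TT^{t_i-1}\qquad(T\to\infty).\tag{4}$$
On the product, we count free points in boxes and in triangles:
$$\begin{aligned}R_L(T_1,T_2)&=\bigl|\{x\in V(K): l(x)\ge\theta(L),\ h_1(x_1)\le T_1,\ h_2(x_2)\le T_2\}\bigr|,\\ W_L(s)&=\bigl|\{x\in V(K): l(x)\ge\theta(L),\ h(x)\le s\}\bigr|.\end{aligned}$$

**Lemma 5.6.** *Fix $a\in[-1,1]$ and put $S=L+a$. The quantity*
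$$r_L(u)=\frac{R_L\bigl(uS,(1-u)S\bigr)}{e^SS^{t-2}}$$
*is bounded for $L\ge2$ and $0<u<1$. For fixed $u$, it tends to $c_1c_2\,u^{t_1-1}(1-u)^{t_2-1}$ as $L\to\infty$.*

*Proof.* Put $T_1=uS$ and $T_2=(1-u)S$.

*Upper bound.* Let $x$ be counted by $R_L(T_1,T_2)$, and let $i\in\{1,2\}$. Since $T_i\le2L$, condition (3) gives $T_i\theta(T_i)\le2L\theta(2L)\le2L\theta(L)$. If $h(x)\ge L/3$, then (2) gives
$$n\,l_i(x_i)\,T_i\ \ge\ l(x)h(x)\ \ge\ \tfrac13L\theta(L)\ \ge\ \tfrac16T_i\theta(T_i).$$
If $h(x)<L/3$, then $0<h_i(x_i)<h(x)<L/3$, and (2) and (3) give
$$n\,l_i(x_i)\ \ge\ l(x)\ \ge\ \theta(L)\ \ge\ \tfrac13\theta(L/3).$$
With $\kappa=1/(6n)$, we therefore have
$$R_L(T_1,T_2)\le N_1^\kappa(T_1)N_2^\kappa(T_2)+N_1^\kappa(L/3)N_2^\kappa(L/3).\tag{5}$$
The function $N_i^\kappa$ is nondecreasing, so (4) implies $N_i^\kappa(T)\ll e^T(1+T)^{t_i-1}$ for all $T\ge0$. The first product in (5) is thus $O(e^SS^{t-2})$, independently of $u$, and the second is $O(e^{2L/3}L^{t-2})$. This proves that $r_L(u)$ is bounded. For fixed $u$, applying (4) to the first product shows that $\limsup r_L(u)$ is at most the stated limit.

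*Lower bound.* Fix $u$ and put $\lambda=2/\min(u,1-u)$, so that $\lambda T_i/2\ge S$. Take $L$ large enough that $T_1,T_2\le L$, and let
$$A_i=\{y\in V_i(K): T_i/2<h_i(y)\le T_i,\ l_i(y)\ge\lambda\theta(T_i)\}.$$
For $x\in A_1\times A_2$ and $i=1,2$, we have
$$l_i(x_i)h_i(x_i)\ \ge\ \theta(T_i)\,S\ \ge\ \theta(L)\,h(x)>0.$$
So $l(x)\ge\theta(L)$ by (2), and hence $R_L(T_1,T_2)\ge|A_1|\,|A_2|$. Since $\theta(T_i)\ge\frac12\theta(T_i/2)$ by (3), it follows from (4) that
$$|A_i|\ \ge\ N_i^\lambda(T_i)-N_i^{\lambda/2}(T_i/2)\ \sim\ c_i\,e^{T_i}T_i^{t_i-1}.$$
Thus $\liminf r_L(u)$ is at least the stated limit. $\square$

**Lemma 5.7.** *As $L\to\infty$, one has $W_L(L)\sim c\,e^LL^{t-1}$, where*
$$c=c_1c_2\int_0^1u^{t_1-1}(1-u)^{t_2-1}\,du=\frac{(t_1-1)!\,(t_2-1)!}{(t-1)!}\,c_1c_2.$$

*Proof.* For every $S>0$,
$$\int_0^SW_L(s)\,ds=\int_0^SR_L(T,S-T)\,dT.\tag{6}$$
Indeed, a point $x$ with $l(x)\ge\theta(L)$ has $h_1(x_1)>0$ and $h_2(x_2)>0$. It is counted on the left when $h(x)\le s\le S$, and on the right when $h_1(x_1)\le T\le S-h_2(x_2)$. Both ranges lie in $[0,S]$ and have length $\max(S-h(x),0)$.

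Take $S=L+a$, with $a\in[-1,1]$ fixed. By (6), Lemma 5.6 and dominated convergence,
$$\int_0^{L+a}W_L(s)\,ds=e^SS^{t-1}\int_0^1r_L(u)\,du=\bigl(c\,e^a+o(1)\bigr)\,e^LL^{t-1}.\tag{7}$$
Since $W_L(s)$ is nondecreasing in $s$, for $0<\delta\le1$ we have
$$\frac1\delta\int_{L-\delta}^LW_L(s)\,ds\ \le\ W_L(L)\ \le\ \frac1\delta\int_L^{L+\delta}W_L(s)\,ds.$$
Using (7) with $a=-\delta,0,\delta$, we obtain
$$c\,\frac{1-e^{-\delta}}\delta\le\liminf_{L\to\infty}\frac{W_L(L)}{e^LL^{t-1}}\le\limsup_{L\to\infty}\frac{W_L(L)}{e^LL^{t-1}}\le c\,\frac{e^\delta-1}\delta.$$
It remains to let $\delta\to0$. $\square$

*End of the proof of Theorem 5.4.* Fix $\lambda_0>0$, and take $\theta(T)=\lambda_0\varepsilon(e^T)$ and $f_1=f_2=1$. The hypotheses give (3) and (4), with $c_i=C(V_i)$. For $L=\log B$, the number $W_L(L)$ is $\#V(K)^{\lambda_0\varepsilon}_{H\le B}$. Lemma 5.7 gives its asymptotic behaviour, and $c=C(V)$ by Lemma 5.3. $\square$

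**Corollary 5.8** (Peyre [Pe2, Théorème 7.15]). *Let $\varepsilon\in\mathcal D$ be such that $B\mapsto\log(B)^{1/2}\varepsilon(B)$ is nondecreasing. Suppose that, for $i=1,2$, the variety $V_i$ satisfies* (F) *for every $\varepsilon'\in\mathcal D$ with $\varepsilon'\ge\frac{n_i^2}{2n^2}\varepsilon^2$. Then $V_1\times V_2$ satisfies* (F) *for $\varepsilon$.*

*Proof.* The function $\log(B)\varepsilon(B)$ is a product of two nonnegative nondecreasing functions, so it is nondecreasing. For $\lambda>0$, put
$$\varepsilon_\lambda=\max\bigl(\varepsilon^2,\min(\lambda\varepsilon,\tfrac12)\bigr).$$
This function is continuous and nonincreasing, takes values in $(0,1)$, and equals $\lambda\varepsilon$ for large $B$. It therefore belongs to $\mathcal D$. Since $\varepsilon_\lambda\ge\varepsilon^2$, both factors satisfy (F) for $\varepsilon_\lambda$, and hence for $\lambda\varepsilon$. Theorem 5.4 applies. $\square$

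**Remark 5.9.** The conclusion of Theorem 5.4 has the same form as its hypothesis. The theorem therefore extends by induction to any finite number of factors, with the same function $\varepsilon$.

### 5.3. Equidistribution

**Theorem 5.10.** *Under the hypotheses of Theorem 5.4, suppose also that $V_1$ and $V_2$ satisfy* (E) *for $\lambda\varepsilon$, for every $\lambda>0$. Then so does $V_1\times V_2$.*

*Proof.* Fix $\lambda_0>0$ and take $\theta(T)=\lambda_0\varepsilon(e^T)$. Let $f_i$ be a strictly positive continuous function on $V_i(\mathbf A_K)$. Properties (F) and (E) for the factors give (4), with $c_i=C(V_i)\int f_i\,d\boldsymbol\mu_{V_i}$. Divide the estimate of Lemma 5.7 by that of Theorem 5.4. We find that the mean of $f_1\otimes f_2$ over $V(K)^{\lambda_0\varepsilon}_{H\le B}$ tends to
$$\int f_1\,d\boldsymbol\mu_{V_1}\int f_2\,d\boldsymbol\mu_{V_2}=\int f_1\otimes f_2\,d\boldsymbol\mu_V,$$
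the equality coming from Lemma 5.3. By the Stone–Weierstrass theorem, such products span a uniformly dense subspace of the continuous functions on $V(\mathbf A_K)$. All the measures involved have mass $1$, so weak convergence follows. $\square$

The functions $\varepsilon_\lambda$ of Corollary 5.8 show that this contains Peyre's equidistribution theorem [Pe2, Théorème 7.22]: if the factors satisfy both (F) and (E) for every $\varepsilon'$ in that corollary, then the product satisfies (E) for $\varepsilon$.

## 6. Conclusion

The counting argument uses the slopes only through Corollary 5.2, and the threshold only through (3). The delicate pairs are those in which one logarithmic height is much smaller than the other, since the freeness condition can then exclude most of them. They correspond to the two ends of the interval $0<u<1$ in (7), where the upper bound (5) is enough. This is why no uniform asymptotic formula is needed, and why constant multiples of $\varepsilon$ suffice on the factors.
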